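\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{The sharp energy threshold for the concentration of small Willmore spheres in Riemannian 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(\Phi_k)$ be immersed area-constrained Willmore spheres shrinking to a point $\bar p$ of a Riemannian 3-manifold. We prove that $\nabla\Scal(\bar p)=0$ whenever $\limsup_k W(\Phi_k)<16\pi$, and that also $\Scal(\bar p)=0$ in the unconstrained case. The constant $16\pi$ is optimal for both conclusions. Laurain and Mondino had obtained them below $8\pi$, and Huang had obtained the first one for embedded spheres. Below $16\pi$ the blow up limit consists of at most three round spheres, and we show that $8\pi$ is the optimal bound for it to be a single sphere. For arbitrary bounded energy and genus, we find a condition on the Einstein tensor which replaces $\nabla\Scal(\bar p)=0$.
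\end{abstract}

\begin{center}
{\bf AMS subject classification:} 49Q10, 53C21, 53C42, 35J60.
\end{center}

\section{Introduction}

Let $\Phi$ be a smooth immersion of a closed, connected, oriented surface $\Sigma$ into a Riemannian 3-manifold $(M,g)$. We denote by $\bar g$ the induced metric, by $\nu$ the unit normal, by $A$ the second fundamental form, by $A^\circ$ its trace-free part and by $H=\frac12\mathrm{tr}A$ the mean curvature. The Willmore energy is
\[
W(\Phi):=\int_\Sigma H^2\,dvol_{\bar g}.
\]
Its critical points at fixed area, the \emph{area-constrained Willmore surfaces}, are the solutions of
\begin{equation}\label{eq:W}
\Delta_{\bar g}H+H|A^\circ|^2+H\Ric(\nu,\nu)=\lambda H,\qquad\lambda\in\R .
\end{equation}
When $\lambda=0$ one speaks of \emph{Willmore surfaces}. By a theorem of Bryant \cite{Bry}, a Willmore sphere in $\R^3$ is either round or the inversion of a minimal surface with at least four planar ends; in the second case its energy is at least $16\pi$.

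We are interested in sequences of solutions of \eqref{eq:W} which converge in Hausdorff distance to a point $\bar p\in M$. Which points $\bar p$ can occur, and what do the surfaces look like after rescaling?

Mondino \cite{Mon} found the condition $\Scal(\bar p)=0$ for Willmore graphs over small geodesic spheres. Lamm and Metzger \cite{LM1,LM2} proved that $\nabla\Scal(\bar p)=0$ for area-constrained Willmore spheres with energy close to $4\pi$. Laurain and Mondino \cite{LaMo} extended both results to the range $\limsup_kW(\Phi_k)<8\pi$. They also proved smooth convergence of the rescaled surfaces to one round sphere, and they expected $8\pi$ to be optimal for this last property. Huang \cite{Hu} then obtained $\nabla\Scal(\bar p)=0$ for \emph{embedded} spheres under any energy bound. Existence results for small spheres and tori can be found in \cite{IMM2,IMM1}, and an energy identity for spheres which are critical for the conformal Willmore functional in \cite{MM}.

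Small surfaces with energy uniformly below $8\pi$ are embedded \cite{LY}, so the above restrictions on $\bar p$ all concern embedded spheres. Immersed spheres can develop branch points in the limit, and the inverted Enneper surface is a non-round branched Willmore sphere of energy $12\pi$. Our goal is to show that the exact threshold for immersed spheres is nevertheless
\begin{equation}\label{eq:ass}
\limsup_k W(\Phi_k)<16\pi .
\end{equation}

In the statements, $\ve_k$ is the diameter of the image of $\Phi_k$ and $p_k$ is a point of this image. The rescaled immersions are $\tilde\Phi_k:=(\Phi_k-p_k)/\ve_k$, in normal coordinates at $\bar p$. We begin with Willmore spheres.

\begin{thm}\label{thm1}
Let $\Phi_k:\Sp^2\to(M,g)$ be Willmore immersions which satisfy \eqref{eq:ass} and Hausdorff converge to a point $\bar p$. Then $\Scal(\bar p)=0$ and $\nabla\Scal(\bar p)=0$.
\end{thm}

This is the case $\lambda_k=0$ of our main result.

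\begin{thm}\label{thm2}
Let $\Phi_k:\Sp^2\to(M,g)$ be area-constrained Willmore immersions, with multipliers $\lambda_k$, which satisfy \eqref{eq:ass} and Hausdorff converge to a point $\bar p$. Then
\[
\nabla\Scal(\bar p)=0\qquad\text{and}\qquad\lambda_k\to\tfrac13\Scal(\bar p).
\]
Moreover a subsequence of $(\tilde\Phi_k)$ converges as varifolds to a sum of at most three round spheres, not necessarily distinct.
\end{thm}

Both theorems fail at the level $16\pi$.

\begin{thm}\label{thm3}
There are a smooth conformally flat metric $g$ on $\R^3$ and Willmore immersions $\Phi_k:\Sp^2\to(\R^3,g)$, Hausdorff converging to the origin, such that
\[
W(\Phi_k)\to16\pi,\qquad\Scal(0)\neq0,\qquad\nabla\Scal(0)\ne0 .
\]
\end{thm}

Limits made of two or three spheres do occur in Theorem \ref{thm2}. The case $N=2$ of the next result confirms the expectation of Laurain and Mondino.

\begin{thm}\label{thm4}
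For every $N\ge2$ there are a smooth conformally flat metric $g$ on $\R^3$ and Willmore embeddings $\Phi_k:\Sp^2\to(\R^3,g)$, Hausdorff converging to the origin, such that $W(\Phi_k)\to4\pi N$ and $\tilde\Phi_k$ converges as varifolds to a chain of $N$ externally tangent round spheres.
\end{thm}

Beyond $16\pi$, and in higher genus, the point $\bar p$ still satisfies a balancing condition. Let $G:=\Ric-\frac12\Scal\,g$ be the Einstein tensor.

\begin{thm}\label{thm5}
Let $\Phi_k:\Sigma_k\to(M,g)$ be area-constrained Willmore immersions with bounded genus and energy, Hausdorff converging to $\bar p$. Pass to a subsequence for which
\[
T:=\lim_k\frac1{\Area(\Phi_k)}\int_{\Sigma_k}\nu_k\otimes\nu_k\,dvol_{\bar g_k}
\]
exists. Then $T$ commutes with $G(\bar p)$, $\lambda_k\to-2\la T,G(\bar p)\ra$, and
\[
\la T,\nabla_eG(\bar p)\ra=0\qquad\text{for all }e\in T_{\bar p}M .
\]
\end{thm}

Theorem \ref{thm2} can be rephrased in terms of the Hawking mass $m_H:=\sqrt{\Area/16\pi}\,(1-W/4\pi)$. The case $c=0$ below is stated in \cite{LaMo}.

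\begin{cor}
Let $\Phi_k:\Sp^2\to(M,g)$ be critical points of $m_H$ at fixed area, Hausdorff converging to $\bar p$. If $m_H(\Phi_k)\ge-c\sqrt{\Area(\Phi_k)/16\pi}$ for some $c<3$ and all $k$, then $\nabla\Scal(\bar p)=0$.
\end{cor}

The paper is organized as follows. In Section \ref{s2} we prove Theorem \ref{thm5}. Testing the equation with ambient vector fields is an idea of \cite{LM1,LM2}. We use fields which are conformal up to a cubic error, so that no information on the shape of the surfaces is needed.

Section \ref{s3} shows that, under \eqref{eq:ass}, the bubbles of size $\ve_k$ are round; this gives $T=\frac13\mathrm{Id}$. The difficulty lies in the branch points. We prove that Bryant's quartic form stays bounded across them, and then we exclude the remaining inverted minimal surfaces by a growth estimate for $H$. In Euclidean space, the first step corresponds to work of Lamm and Nguyen \cite{LN}, Michelat and Rivi\`ere \cite{MR} and Martino \cite{Mart}, and the second one to Marque's bound on the second residue \cite{Marq}. We give direct proofs in the curved setting.

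Section \ref{s4} contains the examples. Those of Theorem \ref{thm3} are perturbations of Kusner's Morin surface \cite{Ku}, and the non-degeneracy which they require is proved in Appendix \ref{app}.

\section{Notation and preliminaries}\label{s2}

In this section $(\Phi_k)$ is as in Theorem \ref{thm5}. Constants $C$ do not depend on $k$, which is always large. We often omit the index $k$ and the area form. The trace-free part of a symmetric tensor $h$ is $h^\circ$, and $g_0$ is the Euclidean metric.

Let $Z$ be a vector field on $M$ and $\psi=\la Z,\nu\ra$. For a solution of \eqref{eq:W} and a domain $U\subset\Sigma$ with outer conormal $\mu$, the first variation formula reads
\begin{equation}\label{eq:var}
\delta_Z\int_U\Big(H^2+\frac\lambda2\Big)=\int_{\p U}\Big(H\p_\mu\psi-\psi\,\p_\mu H+\Big(H^2+\frac\lambda2\Big)\la Z,\mu\ra\Big).
\end{equation}
Moving the surface by $Z$ amounts to varying $g$ in the direction $h=\mathcal L_Zg$. Hence the variations of $H^2dvol_{\bar g}$ and $|A^\circ|^2dvol_{\bar g}$ are bounded pointwise by
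\begin{equation}\label{eq:point}
C\big(|A|^2|h|+|A||\nabla h|\big)\,dvol_{\bar g}.
\end{equation}
The second density is conformally invariant, so for it $h$ may be replaced by $h^\circ$.

\begin{lem}\label{lem:area}
We have $C^{-1}\ve_k^2\le\Area(\Phi_k)\le C\ve_k^2$ and $\int|A_k|^2\le C$.
\end{lem}

\begin{proof}
The position field of normal coordinates at $p_k$ has tangential divergence $2+O(\ve_k^2)$. Thus $\Area\le C\ve_k\int|H|\le C\ve_k\Area^{1/2}$. The Gauss equation and the Gauss--Bonnet theorem then bound $\int|A_k|^2$. Consequently the Euclidean Willmore energy $W_{g_0}$ in these coordinates is bounded. The lower bound on the area follows from Simon's inequality $\diam^2\le C\Area\cdot W_{g_0}$, see \cite[Lemma 1.1]{Si}.
\end{proof}

\subsection{The Lagrange multiplier and the balancing condition}

\begin{lem}\label{lem:kill}
Use normal coordinates $x$ at $p_k$. Let $e\in\R^3$, and let $B$ be the identity or a skew matrix. There are polynomial vector fields of the forms $Z=e+O(|x|^2)$ and $Z=Bx+O(|x|^3)$, of degree at most three and with bounded coefficients, such that
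\[
|(\mathcal L_Zg)^\circ|\le C|x|^3,\qquad|\nabla(\mathcal L_Zg)^\circ|\le C|x|^2 .
\]
\end{lem}

\begin{proof}
The map $Y\mapsto(\mathcal L_Yg_0)^\circ$ sends homogeneous polynomial fields of degree $d+1$ to trace-free symmetric tensors which are homogeneous polynomials of degree $d$. For $d=1$ these spaces have dimensions $18$ and $15$, and for $d=2$ both have dimension $30$. By Liouville's description of the conformal fields of $\R^3$, the kernels have dimensions $3$ and $0$. So the map is onto for $d=1,2$.

Since $g=g_0+O(|x|^2)$, we have $(\mathcal L_eg)^\circ=O(|x|)$ and $(\mathcal L_{Bx}g)^\circ=O(|x|^2)$. The leading Taylor term of a $g$-trace-free tensor is $g_0$-trace-free. We can therefore remove the term of degree one by a quadratic correction, and then the term of degree two by a cubic correction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
The sectional curvature of the plane $\nu^\perp$ is $-G(\nu,\nu)$. By Gauss--Bonnet,
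\[
W+\frac\lambda2\Area=2\pi\chi(\Sigma)+\frac12\int|A^\circ|^2+\int\Big(G(\nu,\nu)+\frac\lambda2\Big).
\]
Vary this identity along a field $Z$ from Lemma \ref{lem:kill}. The left side is stationary. By \eqref{eq:point} and Lemma \ref{lem:area}, the variation of $\int|A^\circ|^2$ is $O(\ve_k^3)$. Dividing by the area we get, for an orthonormal tangent frame $(e_i)$,
\[
\frac1{\Area}\int\Big[(\nabla_ZG)(\nu,\nu)-2\sum_i\la\nabla_{e_i}Z,\nu\ra G(e_i,\nu)+\Big(G(\nu,\nu)+\frac{\lambda_k}2\Big)\dv_\Sigma Z\Big]=O(\ve_k).
\]
For $B=\mathrm{Id}$ this gives $\lambda_k(1+o(1))+2\la T,G\ra=o(1)$. In particular $\lambda_k$ is bounded. For $B$ skew it gives $\mathrm{tr}(GBT)=0$, so $TG$ is symmetric and $T$ commutes with $G$. For $Z=e+O(|x|^2)$ we have $\nabla Z=O(\ve_k)$, and we obtain $\la T,\nabla_eG\ra=0$.
\end{proof}

\section{The blow up analysis and the proof of Theorem \ref{thm2}}\label{s3}

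From now on $\Sigma_k=\Sp^2$, and we work in fixed normal coordinates at $\bar p$. Until Subsection \ref{ss:proof} we only assume that the energy is bounded. By Theorem \ref{thm5}, so are the $\lambda_k$. We pass to subsequences freely.

\subsection{The bubble tree}

A \emph{chart} is a sequence of conformal identifications $z$ of $(\Sp^2,\bar g_k)$ with $\hat\C=\C\cup\{\infty\}$. In a chart we write
\[
\bar g_k=e^{2u_k}|dz|^2,\qquad\rho_k:=(1+|A_k|^2)^{1/2}e^{u_k},
\]
so that $\int_\C\rho_k^2\le C$. With $\Delta$ the flat Laplacian, \eqref{eq:W} becomes
\begin{equation}\label{eq:H}
\Delta H_k+V_kH_k=0,\qquad V_k=e^{2u_k}\big(|A_k^\circ|^2+\Ric(\nu,\nu)-\lambda_k\big),\qquad|V_k|\le C_0\rho_k^2 .
\end{equation}
The constants in the next lemma do not depend on the chart.

\begin{lem}\label{lem:reg}
{\rm(a)} Suppose that $r\rho_k\le K$ on the disc $D_r(a)$, and let $\delta=re^{u_k(a)}$. Then $r|\nabla u_k|\le C_K$ on $D_{r/2}(a)$ and $\delta\le C_K\ve_k$. The maps $\zeta\mapsto(\Phi_k(a+r\zeta)-\Phi_k(a))/\delta$ are bounded in $C^l(D_{1/2})$ for every $l$.

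{\rm(b)} There is $\eta_0>0$ such that $\int_{D_{2r}(a)}\rho_k^2<\eta_0$ implies $r\rho_k\le4$ on $D_r(a)$.
\end{lem}

\begin{proof}
We may take $a=0$ and $r=1$. The Gauss equation gives $|\Delta u_k|\le C\rho_k^2$, and $u_k+2\log|z|$ is smooth at $\infty$. Hence $|\nabla u_k(z)|\le C\int\rho_k^2(y)|z-y|^{-1}dy$. In case (a) this bounds $\nabla u_k$ locally in $D_1$, and then $\delta\le C\ve_k$ by Lemma \ref{lem:area}. The rescaled maps have bounded conformal factor and second fundamental form, and the rescaled ambient metrics tend smoothly to $g_0$. We apply $W^{l,p}$ estimates alternately to
\[
\Delta\Phi+\Gamma(\Phi)(\nabla\Phi,\nabla\Phi)=2e^{2u}H\nu
\]
and to \eqref{eq:H}, and obtain (a).

For (b), suppose that the maximum of $(2-|z|)\rho_k$ on $D_2$ exceeds $4$, and let $z_0$ be a maximum point. Then $\rho_k\le2\rho_k(z_0)$ on the disc of radius $2/\rho_k(z_0)$ about $z_0$. Dilate the coordinate so that $\rho_k(z_0)=1$. By (a), $\nabla\rho_k^2$ is bounded near $z_0$, so $\int\rho_k^2$ is at least a fixed positive constant.
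\end{proof}

In a given chart, call \emph{concentration points} the atoms of mass at least $\eta_0$ of the limit of the measures $\rho_k^2\,dx$. Fix another point $z_0$ and let $\delta_k=e^{u_k(z_0)}$. Away from the concentration points, $(\Phi_k-\Phi_k(z_0))/\delta_k$ converges smoothly to a conformal Willmore immersion $\Psi$ into $\R^3$ with $\int|A|^2<\infty$. We call it the \emph{bubble} of the chart. It is \emph{flat} if $A\equiv0$.

We use the following form of the usual bubble-neck decomposition; compare \cite{BR2}.

\begin{lem}\label{lem:tree}
For every $\eta>0$ there is, along a subsequence, a finite tree with the following properties.
\begin{itemize}
\item[\rm(i)] Each vertex $v$ is a chart. It has a finite set $S_v\subset\hat\C$ of \emph{punctures}, one for each edge at $v$, which contains the concentration points. If the bubble $\Psi_v:\hat\C\setminus S_v\to\R^3$ is flat, then $\#S_v\ge3$.
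\item[\rm(ii)] Up to bounded M\"obius transformations, two adjacent charts can be written as $z$ and $z/t_k$ with $t_k\to0$, the corresponding punctures being $0$ and $\infty$. For any such choice and for $\alpha$ small, $|z|\rho_k\le\eta$ on the \emph{neck} $N_k(\alpha)=\{t_k/\alpha\le|z|\le\alpha\}$.
\item[\rm(iii)] The complement of the necks has one component for each vertex $v$. In the chart $v$, it converges to $\hat\C$ minus small discs about the points of $S_v$.
\end{itemize}
\end{lem}

\begin{proof}
Identify two charts if their transition maps are bounded in the M\"obius group. Otherwise, along a subsequence, the transition maps converge to a constant away from one point, and we say that one chart \emph{lies over} this constant in the other. The bubbles of distinct charts come from disjoint parts of $\Sp^2$.

Call a chart \emph{essential} if its bubble has $\int|A|^2\ge\eta'$, where $\eta'>0$ is small depending on $\eta$ and $\eta_0$. By Lemma \ref{lem:area}, we can choose a subsequence and a finite family of essential charts which no further subsequence enlarges. The selection of a maximum point in Lemma \ref{lem:reg}(b), applied on shrinking discs, shows that an essential chart lies over every concentration point of every chart. In particular the family is not empty.

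Add the finitely many charts in which the essential ones lie over at least three distinct points. Let $S_v$ be the set of points of $v$ over which other members lie. Join two members if there is no third one in which they lie over distinct points. This gives a tree with properties (i) and (iii).

If the bound in (ii) failed, there would be points with $t_k\ll|z_k|\ll1$ and $|z_k|\rho_k(z_k)>\eta$. By Lemma \ref{lem:reg}, the chart $z/z_k$ would either be essential or have a concentration point in $\C^*$. In both cases it would belong to the family and separate two adjacent members, which is impossible.
\end{proof}

\subsection{Necks and punctures}

We fix $\eta$ so small that the next two lemmas hold.

\begin{lem}\label{lem:liou}
If $\eta$ is small, every $f\in C^2(\C^*)$ with $\sup|z|^{3/2}|f|<\infty$ and $|\Delta f|\le C_0\eta^2|z|^{-2}|f|$ vanishes.
\end{lem}

\begin{proof}
Otherwise take counterexamples with $\eta\to0$. Normalize and dilate them so that $|f|\le|z|^{-3/2}$ and $\max_{|z|=1}|f|\ge\frac12$. They subconverge to a nonzero harmonic function on $\C^*$ bounded by $|z|^{-3/2}$. Fourier expansion on circles shows that there is no such function.
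\end{proof}

\begin{lem}\label{lem:neck}
If $\eta$ is small, then for each neck there is an odd integer $m$ such that, for $\alpha$ small and $r=|z|$,
\begin{equation}\label{eq:neck}
|r\p_ru_k-(m-1)|\le\tfrac14\qquad\text{on }N_k(\alpha).
\end{equation}
\end{lem}

\begin{proof}
Consider a chart in which $|z|\rho_k\to0$ uniformly on annuli exhausting $\C^*$. Its bubble is a conformal immersion of $\C^*$ into a plane. By Lemma \ref{lem:reg} the holomorphic function $z\p_zu$ is bounded, hence constant. So the bubble is $z\mapsto z^m$ up to a similarity, with $m\in\mathbb Z\setminus\{0\}$.

Arguing by contradiction, we deduce that for $\eta$ and $\alpha$ small, $\Phi_k$ is as close as we wish in $C^2$ to such a map, after rescaling, on each dyadic annulus of the neck. By continuity $m$ is constant along the neck, which proves \eqref{eq:neck}.

On a circle of the neck, the loop of $2$-frames $(\p_1\Phi_k,\p_2\Phi_k)$ of $\R^3$ is homotopic to $m-1$ full rotations. It extends over a disc, because $\Phi_k$ is an immersion. Since $\pi_1(SO(3))=\mathbb Z_2$, the integer $m-1$ is even. (This parity obstruction also appears in \cite{LR}.)
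\end{proof}

We call $m$ the \emph{order} of the puncture $z=0$. The other puncture of the same edge has order $-m$. Points which are not punctures are given order $1$.

Let $\Psi$ be the bubble of the chart $z$. If $m>0$, integration of \eqref{eq:neck} shows that $\Psi$ extends continuously and that $|\Psi-\Psi(0)|\le C|z|e^u$. If $m<0$, it shows that $|\Psi|\le C|z|e^u$. As $\int|A|^2<\infty$, all blow ups of $\Psi$ at $0$ are flat. Hence, as $r\to0$, the maps
\begin{equation}\label{eq:tan}
\frac{\Psi(rz)-\Psi(0)}{re^{u(r)}}\quad(m>0),\qquad\qquad\frac{\Psi(rz)}{re^{u(r)}}\quad(m<0)
\end{equation}
subconverge smoothly on $\C^*$ to rotations of $(z^m/|m|,0)$. A puncture of negative order is called an \emph{end}.

For $P\in\R^3\cup\{\infty\}$, let $\Theta(P)$ be the sum of $|m|$ over the points of $\hat\C$ which $\Psi$ maps to $P$. Put $I_P(x)=(x-P)/|x-P|^2$ and $I_\infty=\mathrm{Id}$. If $P\in\R^3$ and $y=\Psi-P$, then
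\begin{equation}\label{eq:Hinv}
H_{I_P\circ\Psi}=\pm\big(|y|^2H+2\la y,\nu\ra\big),\qquad\Big(H+\frac{2\la y,\nu\ra}{|y|^2}\Big)^2=H^2+\Delta_{\bar g}\log|y|^2 .
\end{equation}
We integrate the second identity and compute the boundary terms by \eqref{eq:tan}. This gives the classical inversion formula, and with it the Li--Yau inequality:
\begin{equation}\label{eq:LY}
0\le W(I_P\circ\Psi)=W(\Psi)+4\pi\big(\Theta(\infty)-\Theta(P)\big).
\end{equation}
The same computation applies to any smooth immersion of $\Sp^2$.

Suppose that $X=I_P\circ\Psi$ is minimal, and let $m_i$ be its orders. (If $P\ne\infty$, the orders of the points over $P$ and over $\infty$ change sign.) The null form $\p_zX\,dz$ is meromorphic on $\hat\C$, with orders $m_i-1$. Its projectivization takes values in a conic, so the Gauss map satisfies
\begin{equation}\label{eq:deg}
2|\deg\nu_X|=-2-\sum_i(m_i-1).
\end{equation}

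A vertex is \emph{macroscopic} if $\delta_k/\ve_k$ has a positive limit. We then normalize its bubble as $\Psi_v=\lim\tilde\Phi_k$. It is bounded, so it has no ends.

\begin{lem}\label{lem:macro}
The immersions $\tilde\Phi_k$ converge as varifolds to the sum of the macroscopic bubbles. Each of these extends as a smooth Willmore immersion across its punctures of order $1$.
\end{lem}

\begin{proof}
Write a neck so that $m>0$. By \eqref{eq:neck} we have $|z|e^{u_k}\le C\ve_k|z|^{3/4}$ on it, so $N_k(\alpha)$ has area at most $C\alpha^{3/2}\ve_k^2$. The regions of the non-macroscopic vertices have area $o(\ve_k^2)$. This proves the first claim.

For the second we use the removability theorem of \cite{KS,BR1}: a continuous conformal Willmore immersion of a punctured disc, with finite area, finite $\int|A|^2$ and order one, extends as a smooth immersion if its residue
\[
\int_\gamma\big(H\p_\mu\nu-\nu\,\p_\mu H+H^2\mu\big)\in\R^3
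\]
vanishes, where $\gamma$ is a circle about the puncture. Apply \eqref{eq:var} to $\Phi_k$ on the disc bounded by $\gamma$, with $Z=\ve_ke$ and $e$ a constant vector. By \eqref{eq:point} the left side is $O(\ve_k)$. The right side converges to the $e$-component of the residue of $\Psi_v$, which is therefore zero.
\end{proof}

\subsection{Bryant's quartic form}

In a chart, put $\varphi=A(\p_z,\p_z)$ and
\[
Q:=\varphi\,(H_{zz}-2u_zH_z)-H_z(\varphi_z-4u_z\varphi)+\tfrac12H^2\varphi^2 .
\]
The expressions in parentheses are covariant derivatives, so $Q\,dz^4$ does not depend on the coordinate. It is also unchanged when the ambient metric is multiplied by a constant. In $\R^3$ it is Bryant's quartic form, up to a constant factor. We need the following local result from \cite{Bry}, which is also used for branched surfaces in \cite{LN}.

\medskip\noindent{\bf(B)} \emph{If a connected Willmore immersion $\Psi$ into $\R^3$ has $Q\equiv0$ and is not totally umbilic, there is $P\in\R^3\cup\{\infty\}$ such that $I_P\circ\Psi$ is minimal away from $\Psi^{-1}(P)$.}

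\begin{lem}\label{lem:Q}
If $r\rho_k\le K$ on $D_r(a)$, then $|Q_k(a)|\le C_Kr^{-4}$ and $|\p_{\bar z}Q_k(a)|\le C_Kr^{-3}e^{2u_k(a)}$. The quartic form of a bubble is holomorphic away from the punctures.
\end{lem}

\begin{proof}
The Codazzi equation, equation \eqref{eq:W} and the Gauss equation read
\[
\varphi_{\bar z}=\tfrac12e^{2u}H_z+E_1,\qquad H_{z\bar z}=-2e^{-2u}|\varphi|^2H+E_2,\qquad u_{z\bar z}=e^{-2u}|\varphi|^2-\tfrac14e^{2u}H^2+E_3 .
\]
Here $E_1$ is a constant multiple of $e^{2u}\Ric(\Phi_z,\nu)$, while $E_2=\frac14e^{2u}(\lambda-\Ric(\nu,\nu))H$ and $E_3=\frac14e^{2u}G(\nu,\nu)$. When these equations are substituted in $Q_{\bar z}$, the terms without any $E_i$ cancel, and
\[
Q_{\bar z}=E_1(H_{zz}+2u_zH_z+H^2\varphi)-H_z\p_zE_1+\varphi\,\p_zE_2+E_2(2u_z\varphi-\varphi_z)+2E_3\varphi H_z .
\]
Rescale as in Lemma \ref{lem:reg}(a). Then $u,\varphi,H$ are bounded in every $C^l$. The multiplier, the ambient curvature and its derivative are $O(\delta^2)$. So $|Q|\le C$ and $|Q_{\bar\zeta}|\le C\delta^2$ in the coordinate $\zeta$. In the coordinate $z$ these bounds become $Cr^{-4}$ and $C\delta^2r^{-5}$. For a bubble, all the $E_i$ vanish.
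\end{proof}

\begin{lem}\label{lem:min}
A bubble with an end, with $Q\equiv0$ and with $W<4\pi$ is minimal.
\end{lem}

\begin{proof}
If it is totally umbilic, it lies in a plane because it is unbounded. Otherwise (B) and \eqref{eq:LY} give $W\in4\pi\mathbb Z$, so $W=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}\label{ss:proof}

\begin{pro}\label{pro:round}
If \eqref{eq:ass} holds, every macroscopic bubble $\Psi$ is totally umbilic.
\end{pro}

\begin{proof}
We have $\sum_vW(\Psi_v)<16\pi$. By \eqref{eq:LY} and Lemma \ref{lem:neck}, the punctures of $\Psi$ have order $1$ or $3$. If they all have order $1$, then $\Psi$ is a smooth Willmore sphere by Lemma \ref{lem:macro}. Its energy is below $16\pi$, so it is round by Bryant's classification.

Assume then that some puncture has order $3$. By \eqref{eq:LY},
\begin{equation}\label{eq:12}
12\pi\le W(\Psi)<16\pi,\qquad W(\Psi_v)<4\pi\ \text{ for every other vertex }v .
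\end{equation}
We take $\Psi$ as the root of the tree.

\medskip\noindent\emph{Step a: every other bubble has exactly one end; this end points to the root and has order $-3$.}

By \eqref{eq:LY} a bubble without ends has energy at least $4\pi$, so every non-root vertex has an end. Each edge carries exactly one end, and there are as many edges as non-root vertices. Thus each non-root vertex has exactly one end. The root has none, so by induction on the distance from the root every end points to the root.

By \eqref{eq:LY} and \eqref{eq:12}, if the end of $\Psi_v$ has order $-m$, then its other punctures have order at most $m$. So all ends have order $-1$ or $-3$. Moreover, if $-1$ occurs, then it occurs at a non-root vertex with a single puncture, which we place at $\infty$. For this bubble $Q$ is entire, and $Q=O(|z|^{-4})$ by Lemma \ref{lem:Q}; hence $Q\equiv0$. The bubble is minimal by Lemma \ref{lem:min} and flat by \eqref{eq:deg}. This contradicts Lemma \ref{lem:tree}(i).

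\medskip\noindent\emph{Step b: $Q\equiv0$ on every bubble.}

Choose the chart $z$ of the root so that $\infty$ is not a puncture, and let $D_{R/2}$ contain all its punctures. Every other chart can be written as $(z-a_k^v)/t_k^v$ with $t_k^v\to0$. For the root put $t_k^v=1$.

Fix $\alpha$ small. On $D_R$, define $d_k=t_k^v$ in the region of a vertex $v$, and $d_k=|z-a_k^w|$ in the neck which joins a vertex $w$ to its parent. The two definitions are comparable where they meet. By Lemma \ref{lem:tree}, we have $\rho_k\le C/d_k(z)$ on a disc of radius $d_k(z)/C$ about each $z$.

On the region of a vertex, $u_k$ has bounded oscillation. On every neck $m=3$ by Step a, so $r\p_ru_k\ge\frac74>\frac32$. Descending the tree from the root, we obtain
\[
e^{u_k}\le C\ve_k\,d_k^{3/2}\qquad\text{on }D_R .
\]
Lemma \ref{lem:Q} now gives $|\p_{\bar z}Q_k|\le C\ve_k^2$ on the whole disc $D_R$. Since $Q_k$ is bounded on $\p D_R$, the Cauchy--Pompeiu formula bounds it on $D_{R/2}$.

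The quartic form of $\Psi$ therefore extends holomorphically to $\hat\C$, and so it vanishes. For any other vertex, the quartic form is the limit of $(t_k^v)^4Q_k(a_k^v+t_k^v\zeta)\,d\zeta^4$, which is zero.

\medskip\noindent\emph{Step c: $|H_\Psi|\le C|z|^{-3/2}$ near each puncture $z=0$ of $\Psi$.}

Let $w$ be the vertex attached there, with chart $\zeta=z/t_k$. By Step b and Lemma \ref{lem:min}, $\Psi_w$ is minimal. It has one end of order $-3$ and, say, $j$ punctures of order $3$. Formula \eqref{eq:deg} gives $|\deg\nu|=1-j$. If $j=1$, then $\Psi_w$ is flat with two punctures, which is excluded. So $j=0$: the convergence to $\Psi_w$ is smooth on all of $\C$, and its Gauss map is a conformal diffeomorphism $\hat\C\to\Sp^2$.

Let $M_k$ be the maximum of $(|z|+t_k)^{3/2}\ve_k|H_k|$ on $\bar D_\alpha$, attained at $z_k$. Since $\ve_kH_k\to H_\Psi$ away from $0$, it suffices to bound $M_k$. Suppose that $M_k\to\infty$; then $z_k\to0$.

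\emph{Case 1: $|z_k|/t_k\to\infty$.} By \eqref{eq:H}, the functions $|z_k|^{3/2}\ve_kH_k(|z_k|\zeta)/M_k$ subconverge on $\C^*$ to a nonzero function $f$. It satisfies $|f|\le|\zeta|^{-3/2}$ and $|\Delta f|\le C_0\eta^2|\zeta|^{-2}|f|$. This contradicts Lemma \ref{lem:liou}.

\emph{Case 2: $|z_k|/t_k$ is bounded.} The functions $t_k^{3/2}\ve_kH_k(t_k\zeta)/M_k$ subconverge on $\C$ to a nonzero function $f$ with
\[
\Delta f+|\nabla\nu|^2f=0,\qquad|f|\le(1+|\zeta|)^{-3/2},
\]
where $\nu$ is the Gauss map of $\Psi_w$. Transported by $\nu$, it is a bounded solution of $\Delta_{\Sp^2}f+2f=0$, so it is a linear function on $\Sp^2$. By the decay, it vanishes together with its gradient at $\nu(\infty)$. Hence $f=0$, again a contradiction.

\medskip\noindent\emph{Step d: conclusion.}

Suppose that $\Psi$ is not totally umbilic. By Step b and (B), some $X=I_P\circ\Psi$ is minimal and not flat. Here $P\neq\infty$, since $W(\Psi)>0$. By \eqref{eq:LY} and \eqref{eq:12}, $\Theta(P)=3$. So either $X$ has a single end, of order $-3$, or it has three ends of order $-1$ and at least one point of order $3$. In both cases \eqref{eq:deg} gives $|\deg\nu_X|=1$.

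We can thus identify $\hat\C$ with $\Sp^2$ by means of $\nu_X$. The support function $\xi=\la X,\nu_X\ra$ satisfies, away from the ends,
\begin{equation}\label{eq:supp}
\Delta_{\Sp^2}\xi+2\xi=0,\qquad X=\xi\,\nu_X+\nabla^{\Sp^2}\xi .
\end{equation}
Since $\Psi-P=I_0\circ X$, formula \eqref{eq:Hinv} gives $2|\xi|=|H_\Psi|$.

At an end of order $-1$, the function $\xi$ is bounded by Lemma \ref{lem:macro}. It then extends smoothly, and $X$ is bounded, which is absurd. At an end of order $-3$, Step c and interior estimates give $|X|\le C|z|^{-5/2}$. This is impossible, because $\p_zX$ has a pole of order four there.
\end{proof}

By Proposition \ref{pro:round}, each macroscopic bubble is a branched cover of a round sphere, and its energy is $4\pi$ times its degree. The sum of the degrees is at least one by Lemmas \ref{lem:area} and \ref{lem:macro}, and at most three by \eqref{eq:ass}. Lemma \ref{lem:macro} gives the varifold convergence, and hence $T=\frac13\mathrm{Id}$. This holds along a subsequence of any subsequence, so it holds for the whole sequence. As $\mathrm{tr}\,G=-\frac12\Scal$, Theorem \ref{thm5} yields $\nabla\Scal(\bar p)=0$ and $\lambda_k\to\frac13\Scal(\bar p)$. \qed

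\section{Sharpness of the energy bounds}\label{s4}

\subsection{A family of Willmore spheres of energy $16\pi$}

Let $\Pi(z)=z^4+2\sqrt3z^2-1$. Kusner's minimal surface \cite{Ku} is $X=\re F$, where
\[
F=\frac1\Pi\Big(i(z^3-z),\ z^3+z,\ \frac i2(z^4+1)\Big).
\]
With $a=z(z^2-\sqrt3)$ and $b=\sqrt3z^2+1$, one computes
\[
(F_1+iF_2)'=-\frac{2ia^2}{\Pi^2},\qquad(F_1-iF_2)'=\frac{2ib^2}{\Pi^2},\qquad F_3'=\frac{2iab}{\Pi^2},\qquad a'b-ab'=\sqrt3\,\Pi .
\]
So $X$ is a minimal immersion with four embedded planar ends, at the roots $z_1,\dots,z_4$ of $\Pi$. Its Gauss map $\nu$ is given by $a/b$ in a stereographic coordinate with vertical axis. It has simple ramification at the ends and no other ramification. At $z_1=(2-\sqrt3)^{1/2}$ we have $a/b=-z_1$, so $\nu(z_1)$ is neither vertical nor horizontal.

Let $\sigma(z)=i/\bar z$, and let $J$ be the rotation by $\pi/2$ about the $x_3$-axis. Then $\sigma$ permutes the ends cyclically, and
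\[
X\circ\sigma=JX,\qquad\nu\circ\sigma=-J\nu .
\]
We call a function $\psi$ \emph{odd} if $\psi\circ\sigma=-\psi$.

We have $X_1+iX_2=i\big(z^3/\Pi+\overline{z/\Pi}\big)$. Comparing moduli, this can vanish only if $z\in\{0,\infty\}$ or $|z|=1$. On $|z|=1$ the equation reduces to $4\sqrt3z^2=0$. Thus $X$ meets the $x_3$-axis only at $X(0)=X(\infty)=0$. Near this point it consists of two sheets, exchanged by $J$. In polar coordinates $(r,\vartheta)$, one of them is the graph of
\begin{equation}\label{eq:q}
q=\sqrt3\,r^2\sin2\vartheta+O(r^4).
\end{equation}

For $s>0$ put $\Psi_s=I_{se_3}\circ X$. Since the ends are planar, $\Psi_s$ is a smooth Willmore immersion of $\Sp^2$ \cite{Bry}, and its energy is $16\pi$ by \eqref{eq:LY}. Let $n$ be its unit normal, and let $\tau(s)$ be the average of $n_3^2$ over $\Psi_s$.

\begin{lem}\label{lem:tau}
There is $s_*>0$ such that $\tau_*:=\tau(s_*)<\frac13$ and $\tau'$ changes sign at $s_*$.
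\end{lem}

\begin{proof}
As $s\to\infty$, the surface $X/s$ converges to four planes through the origin, smoothly away from the origin. As $s\to0$, it converges to the double horizontal plane. None of these planes contains $e_3$, and $X$ has bounded area ratios. So $s\Psi_s$ converges as a varifold to a sum of round spheres, and $\tau\to\frac13$ at both ends of $(0,\infty)$. The function $\tau$ is real analytic. It therefore suffices to show that $\tau(s)<\frac13$ for small $s$, and to take a minimum point.

Let $y=X-se_3$. Then $\tau(s)-\frac13$ has the sign of
\[
\mathcal N(s)=\int\Big(n_3^2-\frac13\Big)|y|^{-4}\,dvol_X,\qquad\pm n=\nu-2\la\nu,y\ra\frac y{|y|^2}.
\]
The part of $X$ away from the origin contributes $O(1)$, and the two sheets contribute equally.

On the graph \eqref{eq:q} over a small disc, we expand the integrand in $(q,\nabla q)$ at fixed $(x,s)$. The terms of order at least three, and the $O(r^4)$ part of $q$, give $O(r^3(r^2+s^2)^{-2})$, whose integral is bounded. The term of order zero has integral zero over $\R^2$, because an inverted plane is a round sphere; so it contributes $O(1)$. The term of order one is a radial function times $\sin2\vartheta$, and its integral is zero.

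The term $\Lambda(x,s)$ of order two is homogeneous of degree $-2$ and smooth for $(x,s)\ne0$. At $s=0$ we have $x\cdot\nabla q=2q$ and $n_3^2=1-|\nabla q|^2+4q^2/r^2$ to the relevant order. Therefore
\[
\Lambda(x,0)=\frac1{r^4}\Big[-|\nabla q|^2+\frac{4q^2}{r^2}+\frac23\Big(\frac{|\nabla q|^2}2-\frac{2q^2}{r^2}\Big)\Big]=-\frac{8\cos^22\vartheta}{r^2}.
\]
By homogeneity, $\Lambda=O(s^{-2})$ for $r\le s$, and $\Lambda(x,s)=\Lambda(x,0)+O(sr^{-3})$ for $r\ge s$. We conclude that $\mathcal N(s)=-16\pi\log(1/s)+O(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

Fix $h_0\in\R$. For parameters $\beta,\gamma$, consider the metric $e^{2f}g_0$ with
\[
f=x_3+\tfrac12\big(\beta+\gamma(x_3-h_0)\big)(x_1^2+x_2^2).
\]
Put $\beta_*=-\tau_*/(1+\tau_*)$.

\medskip\noindent{\bf Claim.} \emph{There are parameters $(\beta,\gamma)$ arbitrarily close to $(\beta_*,0)$ for which this metric has a Willmore sphere in an arbitrarily small ball about $h_0e_3$, with energy arbitrarily close to $16\pi$.}

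\medskip
In terms of Euclidean quantities, the energy of a closed surface with normal $n$ is
\begin{equation}\label{eq:conf}
\int(H-\p_nf)^2=W_{g_0}+\int\big(\dv_\Sigma\nabla f+(\p_nf)^2\big).
\end{equation}
At the point $he_3$, the last integrand equals $n_3^2+(\beta+\gamma(h-h_0))(1+n_3^2)$.

Let $\hat\Psi_s$ be the multiple of $\Psi_s$ with unit area. We look for solutions of the form
\[
\Phi=he_3+\ve(\hat\Psi_s+\psi n),\qquad\psi\in C^{4,1/2}(\Sp^2)\text{ odd},
\]
with $(s,h,\beta,\gamma)$ near $(s_*,h_0,\beta_*,0)$. After dilation by $1/\ve$, the Euler--Lagrange expression $\mathcal G$ of \eqref{eq:conf} is the Euclidean Willmore operator of $\hat\Psi_s+\psi n$, plus $\ve^2$ times a term which is smooth in $\psi$ and in all parameters, including at $\ve=0$. By symmetry $\mathcal G$ is odd.

Let $K_s$ be the odd part of the kernel of the linearized Willmore operator at $\hat\Psi_s$. By Lemma \ref{lem:ker}, it has dimension four and depends smoothly on $s$. The linearized operator is elliptic and self-adjoint. The implicit function theorem thus gives $\psi\perp K_s$, smooth in the parameters and of order $\ve^2$, such that $\mathcal G\in K_s$. The energy of the resulting surface is
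\[
E=16\pi+\ve^2\Big[\tau(s)+\big(\beta+\gamma(h-h_0)\big)(1+\tau(s))\Big]+\ve^3\mathcal R(s,\ve,h,\beta,\gamma),
\]
with $\mathcal R$ smooth.

Suppose that $\p_sE=\p_\ve E=\p_hE=0$ for some small $\ve>0$. Then $\mathcal G$ is orthogonal to the normal speeds of the variations $\p_s$, $\ve\p_\ve$ and $\ve\p_h$. It is also orthogonal to the normal speed of the rotations about the axis, since these are isometries. After dilation by $1/\ve$, these four speeds converge as $\ve\to0$ to a basis of $K_s$, by Lemma \ref{lem:ker}. Hence $\mathcal G=0$, and $\Phi$ is a Willmore immersion, smooth by elliptic regularity.

At $h=h_0$, the three equations take the form
\[
(1+\beta)\tau'(s)=O(\ve),\qquad\tau(s)+\beta(1+\tau(s))=O(\ve),\qquad\gamma(1+\tau(s))=O(\ve),
\]
with smooth right sides. The last two determine $\beta$ and $\gamma$ as smooth functions of $(s,\ve)$, equal to $\beta_*$ and $0$ at $(s_*,0)$. Now $1+\beta_*>0$, and $\tau'$ changes sign at $s_*$. By the intermediate value theorem, the first equation has solutions $s\to s_*$ as $\ve\to0$. This proves the Claim.

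Let $f_*=x_3+\frac12\beta_*(x_1^2+x_2^2)$. Choose cut-off functions $\chi_k$, equal to one near $2^{-k}e_3$ and supported in disjoint balls which do not contain the origin. Apply the Claim with $h_0=2^{-k}$. We get functions $f_k$ with $\|\chi_k(f_k-f_*)\|_{C^k}\le2^{-k}$, and Willmore spheres $\Phi_k$ for $e^{2f_k}g_0$ which lie in the interior of $\{\chi_k=1\}$ and satisfy $W(\Phi_k)\to16\pi$.

The function $f=f_*+\sum_k\chi_k(f_k-f_*)$ is smooth and has the same Taylor series as $f_*$ at the origin. All the $\Phi_k$ are Willmore for $g=e^{2f}g_0$. On the axis, the scalar curvature of $e^{2f_*}g_0$ is
\[
-e^{-2f_*}\big(4\Delta f_*+2|\nabla f_*|^2\big)=-2\,\frac{1-3\tau_*}{1+\tau_*}\,e^{-2x_3}.
\]
Since $\tau_*\ne\frac13$, we have $\Scal(0)\ne0$ and $\p_3\Scal(0)\neq0$. \qed

\subsection{Proof of Theorem \ref{thm4}}

\noindent\emph{Step a: a Euclidean Willmore neck between two tangent spheres.}

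Consider a surface of revolution whose profile $(r,x_3)$ is parametrized by arclength, with $r'=\cos\theta$ and $x_3'=\sin\theta$. The Willmore equation is the system
\[
\theta'=2H-\frac{\sin\theta}r,\qquad(rH')'+2rH\Big(H-\frac{\sin\theta}r\Big)^2=0 .
\]
Differentiation shows that $c:=rH'\cos\theta+H(rH-\sin\theta)\sin\theta$ is constant.

Take the initial data $r=1$, $x_3=0$, $\theta=\pi/2$, $H=-t$, $H'=0$, with $t>0$ small. Then $c=t(1+t)>0$, and the surface is symmetric about the plane $x_3=0$. As $t\to0$, it converges locally to the catenoid $r=\cosh x_3$, and $H/t$ converges to the Jacobi field $x_3\tanh x_3-1$. At $r=10$ on the upper half, $H$ is therefore small and positive, and $y:=\sin\theta$ is close to $\frac1{10}$. From there on we use $r$ as the variable:
\begin{equation}\label{eq:ode}
(ry)_r=2rH,\qquad r(1-y^2)H_r=c+Hy(y-rH).
\end{equation}

Let $[10,R)$ be the maximal interval on which $0<rH<\frac1{10}$ and $0<y<\frac12$. Note that $R\to\infty$ as $t\to0$. On this interval
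\begin{equation}\label{eq:gr}
H_r\ge\frac cr-\frac23H^2\ge-\frac H{15r},
\end{equation}
so $r^{1/2}H$ increases. The first equation in \eqref{eq:ode} then shows that $ry$ increases and that $y\le\frac2r+\frac43rH\le\frac13$. It follows that $R<\infty$, that $RH(R)=\frac1{10}$, and that
\begin{equation}\label{eq:bd}
rH\le\frac1{10}\Big(\frac rR\Big)^{1/2},\qquad y\le\frac2r+\frac2{15}\Big(\frac rR\Big)^{1/2}.
\end{equation}
In particular $\int_{10}^RH\,dr\le\frac15$. Integrating the first inequality in \eqref{eq:gr} gives $e^{2/15}H(R)\ge c\log(R/10)$. Hence $cR\to0$.

Dilate the surface by $1/R$ and let $t\to0$. A subsequence converges smoothly on $0<r\le1$ to a solution of \eqref{eq:ode} with $c=0$. By \eqref{eq:bd}, the product $Hy$ is bounded in the limit, and $Y:=r(y-rH)$ tends to zero as $r\to0$. As $Y_r=-HyY/(1-y^2)$, we get $Y\equiv0$. So $H\equiv\frac1{10}$ and $y=r/10$.

By \eqref{eq:bd} again, the part $\{r\le\alpha\}$ of the dilated surface has height at most $C\alpha^{3/2}+o(1)$ and Willmore energy at most $C\alpha+o(1)$. We have thus found embedded Willmore annuli which converge to the caps $\{r\le1\}$ of two externally tangent spheres of radius $10$. The convergence is smooth away from the contact point, and no Willmore energy or area concentrates there.

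\medskip\noindent\emph{Step b: closing the surface and correcting the metric.}

Take a straight chain of $N$ tangent spheres of radius $10$. Near each contact point replace the two caps by such an annulus, interpolating between the graphs over $\frac12\le r\le1$. We obtain embedded spheres $\Sigma_j$ with $W_{g_0}(\Sigma_j)\to4\pi N$, which converge to the chain. They are Willmore in fixed neighborhoods of the contact points, and elsewhere they converge smoothly. Therefore
\[
\omega_j:=\frac{\Delta_{\bar g}H+H|A^\circ|^2}{4H},
\]
extended by zero over the necks, is smooth and tends to zero in $C^\infty$.

Let $d_j$ be the signed distance to $\Sigma_j$, in a tubular neighborhood of fixed width of the part of $\Sigma_j$ away from the necks. Extend $\omega_j$ constantly along the normals, and put $f_j=\chi(d_j)d_j^2\omega_j$ for a fixed cut-off function $\chi$. The $f_j$ are supported in a fixed ball and tend to zero in $C^\infty(\R^3)$.

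On $\Sigma_j$ we have $f_j=0$ and $\nabla f_j=0$. So the metric $e^{2f_j}g_0$ leaves both fundamental forms unchanged, while $\Ric(\nu,\nu)=-2\p_\nu^2f_j=-4\omega_j$. Hence $\Sigma_j$ solves \eqref{eq:W} with $\lambda=0$ in this metric.

Finally, choose homotheties $L_k$ which map the fixed ball onto disjoint balls converging to the origin. Choose $j_k\to\infty$ so that $\|f_{j_k}\circ L_k^{-1}\|_{C^k}\le2^{-k}$. Then $f=\sum_kf_{j_k}\circ L_k^{-1}$ is smooth, and the spheres $L_k(\Sigma_{j_k})$ have the required properties in $g=e^{2f}g_0$. \qed

\appendix
\section{The linearized Willmore operator at $\Psi_s$}\label{app}

The proof below uses the relation between Jacobi fields of minimal surfaces and meromorphic quadratic differentials, for which see Montiel and Ros \cite{MoRo}.

\begin{lem}\label{lem:ker}
The space $K_s$ of odd functions in the kernel of the linearized Willmore operator at $\Psi_s$ has dimension four. A basis is given by the normal components of $e_3$, $e_3\times\Psi_s$, $\Psi_s$ and $\p_s\Psi_s$.
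\end{lem}

\begin{proof}
These four functions come from families of Willmore immersions with the same symmetry, so they lie in $K_s$. Only the first one is nonzero at $z_1$; here we use that $n(z_1)=\pm\nu(z_1)$ is not horizontal. It remains to describe the functions $\psi\in K_s$ with $\psi(z_1)=0$.

Such a function vanishes at all the $z_i$. So $\Psi_s+t\psi n$ has a quadruple point at the origin, and \eqref{eq:LY} gives
\[
W\big(I_0\circ(\Psi_s+t\psi n)\big)=W(\Psi_s+t\psi n)-16\pi=o(t^2).
\]
Hence the mean curvature of the inverted surfaces vanishes to first order in $t$. Their normal speed $w=\pm|X-se_3|^2\psi$ is thus an odd Jacobi field of $X$:
\begin{equation}\label{eq:jac}
\Delta w+|\nabla\nu|^2w=0,\qquad w=\re\frac{c_i}{z-z_i}+O(1)\ \text{ near }z_i .
\end{equation}
The $O(1)$ term has bounded Laplacian, so it is of class $C^1$.

Let $\xi=\la X,\nu\ra$. The last three functions of the statement correspond, up to sign, to
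\[
\la e_3\times X,\nu\ra,\qquad\xi-s\nu_3,\qquad\nu_3 .
\]
The first is unbounded, since $\nu(z_1)$ is not vertical. The function $\xi$ is bounded, since the ends are planar. It is not of the form $\la e,\nu\ra$, since otherwise $X$ would be constant by \eqref{eq:supp}. The three fields are therefore independent. We show that the odd solutions of \eqref{eq:jac} form a space of dimension at most three.

Suppose first that $w$ is bounded, hence smooth on $\hat\C$. Consider the $(2,0)$-part of its Hessian in the metric $\nu^*g_{\Sp^2}$,
\[
\mathcal Q(w)=\big(w_{zz}-w_z\,\p_z\log|\nabla\nu|^2\big)dz^2 .
\]
In this metric $\Delta w+2w=0$, so the trace-free Hessian is divergence free. Thus $\mathcal Q(w)$ is holomorphic away from the ramification points $z_i$. At $z_i$ it has at most a simple pole, with coefficient $-w_z(z_i)$.

The quadratic differentials on $\hat\C$ with at most simple poles at the $z_i$ form a complex line, and each nonzero one has a pole at every $z_i$. Since $\sigma$ is antiholomorphic, the differentials which come from odd functions lie in a real line. If $\mathcal Q(w)=0$, then $w\nu+\nabla w$ is a constant vector $e$, and $w=\la e,\nu\ra$; oddness then forces $e$ to be vertical. So the bounded odd solutions are spanned by $\nu_3$ and $\xi$. Moreover $\mathcal Q(\xi)\ne0$, and hence $\xi_z(z_1)\ne0$.

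For a general odd solution $w$ of \eqref{eq:jac}, integrate $\xi\Delta w-w\Delta\xi=0$ over the complement of four small discs about the $z_i$ which are permuted by $\sigma$. The four boundary terms are equal, and as the discs shrink each one tends to $\pm4\pi\re(c_1\xi_z(z_1))$. So $c_1$ lies in a fixed real line. If $c_1=0$, then $w$ is bounded by symmetry. The dimension is therefore at most three.
\end{proof}

\end{document}
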